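# On graphs containing few disjoint excluded minors: short proofs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal A$ be an addable minor-closed class that contains all fans but excludes a 2-fan and some $K_{3,t}$. Kurauskas determined the exponential growth rate of the class of graphs with at most $k$ disjoint subgraphs outside $\mathcal A$. We give a short proof of his theorem, which needs only Menger's theorem and the excluded grid theorem from structural graph theory. A single decomposition reduces the problem to maximising a convex function on an interval. We then give a short derivation of his asymptotic formula for graphs with at most $k$ disjoint minors $K_4$.

## 1 Introduction

Graphs are finite and simple, and classes are closed under relabelling. For a class $\mathcal G$ of graphs, possibly rooted or coloured, $\mathcal G_n$ is the set of its members on $[n]$. The *upper growth* of $\mathcal G$ is
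$$\bar\gamma(\mathcal G)=\limsup_{n\to\infty}\,(|\mathcal G_n|/n!)^{1/n}.$$
Its inverse $\rho(\mathcal G)$ is the radius of convergence of the exponential generating function (egf) of $\mathcal G$. If the limit exists, it is called the *growth constant*.

Let $\mathcal A=\mathrm{Ex}\,\mathcal B$ be a proper minor-closed class with set $\mathcal B$ of minimal excluded minors. It is *addable* if all graphs in $\mathcal B$ are 2-connected. In that case a graph is in $\mathcal A$ exactly when all its blocks are, and $\mathcal A$ has a finite growth constant [7].

An *obstruction* is a subgraph not in $\mathcal A$, and $\mathrm{Ex}\,(k+1)\mathcal B$ is the class of graphs without $k+1$ disjoint obstructions. A set of vertices is a *blocker* if it meets every obstruction, and a *redundant blocker* if it contains at least two vertices of each. We write $\mathrm{apex}^k\mathcal A$ for the graphs with a blocker of size at most $k$, and $\mathrm{rd}_b\,\mathcal B$ for those with a redundant blocker of size $b$. Both $\mathrm{apex}^k\mathcal A$ and $\mathrm{rd}_{2k+1}\mathcal B$ are subclasses of $\mathrm{Ex}\,(k+1)\mathcal B$. An *$s$-fan* is a path together with $s$ independent vertices joined to all of it, and a *fan* is a 1-fan.

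Kurauskas and McDiarmid [5, 6] showed that if $\mathcal A$ is addable and excludes a fan, then
$$|(\mathrm{Ex}\,(k+1)\mathcal B)_n|=(1+e^{-\Theta(n)})\,|(\mathrm{apex}^k\mathcal A)_n|.\tag{1}$$
When $\mathcal A$ contains all fans, the second subclass eventually takes over. This is the main theorem of Kurauskas [4, Theorem 1.2].

**Theorem 1.1.** *Let $\mathcal A=\mathrm{Ex}\,\mathcal B$ be a proper addable minor-closed class with growth constant $\gamma$. Assume that $\mathcal A$ contains every fan, and excludes some 2-fan and some $K_{3,t}$. There is a positive integer $k_0$ such that for every $k\ge1$:*

*(a) if $k\ge k_0$, then*
$$\rho(\mathrm{Ex}\,(k+1)\mathcal B)=\rho(\mathrm{rd}_{2k+1}\mathcal B)<\rho\big((\mathrm{Ex}\,(k+1)\mathcal B)\cap\mathrm{apex}^{2k-1}\mathcal A\big);$$

*(b) if $k<k_0$, then $\mathrm{Ex}\,(k+1)\mathcal B$ has growth constant $2^k\gamma$;*

*(c) if $\rho(\mathrm{rd}_{2k+1}\mathcal B)^{-1}<2^k\gamma$, then (1) holds.*

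The proof in [4] builds a blocker by induction along normal trees, reduces the number of colours by a second induction, and compares growth rates by further inductions on $k$. We avoid all of these. We call a vertex or a pair *heavy* if the obstructions through it cannot be destroyed by deleting boundedly many other vertices. A maximal packing of heavy sets gives the whole decomposition at once, and convexity finishes the count.

The same decomposition shortens the proof of the sharper result for $K_4$ [4, Theorem 1.4].

**Theorem 1.2.** *For each $k\ge1$ there are $c_k,\gamma_k>0$ such that*
$$|(\mathrm{Ex}\,(k+1)K_4)_n|=(1+e^{-\Theta(n)})\,|(\mathrm{rd}_{2k+1}K_4)_n|,\qquad |(\mathrm{rd}_{2k+1}K_4)_n|\sim c_k\,n^{-5/2}\gamma_k^n\,n!.$$
*Moreover, $\gamma_1=23.5241..$*

We assume no result of [4], but we keep several of its ideas:

- the encoding by colours and the Cauchy–Schwarz inequality in Lemma 2.1;
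- the use of Menger's theorem and the path-or-star argument in Lemma 3.3;
- for $K_4$, rootable vertices, the underlying tree structure and the equations for branches.

Pendant subgraphs joined to a blocker come from [5, 6]. Lemma 3.4 adapts the pendant appearance argument of [7], and Lemma 3.1 is the greedy argument behind the Erdős–Pósa theorem of Robertson and Seymour [9].

Sections 2 and 3 contain the complete proof of Theorem 1.1. Section 4 is needed only for Theorem 1.2.

## 2 Definitions

Let $\mathcal A$ be as in Theorem 1.1. Fix $t\ge3$ such that $\mathcal A$ contains neither $K_{3,t}$ nor the 2-fan whose path has $t$ vertices.

### 2.1 Generating functions

We use three rules. Here *bounded* means independent of $n$.

**(R1)** The upper growth of a finite union is the largest of the upper growths. Polynomial factors and bounded shifts of $n$ do not affect it.

**(R2)** If all components of members of $\mathcal G$ lie in $\mathcal C$, then $\bar\gamma(\mathcal G)\le\bar\gamma(\mathcal C)$. Indeed, if $C(x)$ is the egf of $\mathcal C$, then $e^{C(x)}$ dominates the egf of $\mathcal G$.

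**(R3)** Fix $m$ and $z$. Suppose each member of $\mathcal G_n$ is determined, up to boundedly many choices, by a partition $[n]=Z\cup V_1\cup\dots\cup V_m$ with $|Z|\le z$ and by a member of $\mathcal P$ on each set $Z\cup V_i$. Empty parts are allowed. Then $\bar\gamma(\mathcal G)\le\bar\gamma(\mathcal P)$. Indeed, these data have egf $\sum_{j\le z}x^jP^{(j)}(x)^m/j!$, where $P^{(j)}$ is the $j$-th derivative of the egf of $\mathcal P$.

### 2.2 Coloured graphs

A *$b$-coloured graph* is a graph $F$ with arbitrary subsets $N_1,\dots,N_b$ of its vertex set. The vertices in $N_i$ *have colour $i$*. Let $F+N$ denote $F$ with a new vertex whose neighbourhood is $N$. Let $\mathcal R_b$ be the class of $b$-coloured graphs with $F\in\mathcal A$ and $F+N_i\in\mathcal A$ for all $i$, and put $r_b=\bar\gamma(\mathcal R_b)$.

A set $Q$ of size $b$ is a redundant blocker of $G$ exactly when $G-Q$, coloured by the neighbourhoods of the vertices of $Q$, is in $\mathcal R_b$. So $\bar\gamma(\mathrm{rd}_b\,\mathcal B)=r_b$ by (R1).

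**Lemma 2.1.** *The function $\varphi(j)=\log\big(r_{2j+1}/(2^j\gamma)\big)$ satisfies $\varphi(0)=0$, $\varphi(j)\to\infty$ and*
$$\varphi(j)\le \tfrac jk\,\varphi(k)\qquad(0\le j\le k,\ k\ge1).\tag{2}$$
*Also $r_b^2\le r_{b-1}r_{b+1}$ for $b\ge1$.*

**Proof.** We have $|(\mathcal R_1)_n|=|\mathcal A_{n+1}|$, so $r_1=\gamma$. Since $\mathcal A$ contains all fans, every $b$-coloured path is in $\mathcal R_b$. Hence $2^b\le r_b\le2^b\gamma$, and $\varphi(j)\to\infty$.

If $\nu(F)$ is the number of sets $N$ with $F+N\in\mathcal A$, then $|(\mathcal R_b)_n|=\sum_{F\in\mathcal A_n}\nu(F)^b$. The Cauchy–Schwarz inequality gives $r_b^2\le r_{b-1}r_{b+1}$. Thus $\varphi$ is convex, and (2) follows. ∎

## 3 Structural results for $\mathrm{Ex}\,(k+1)\mathcal B$

Fix $k\ge1$ and write $\mathcal G=\mathrm{Ex}\,(k+1)\mathcal B$. We identify a component with its vertex set.

### 3.1 Heavy sets and frames

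Graphs that exclude a fixed planar minor have bounded treewidth [9]. The disjoint union of $k+1$ copies of our 2-fan is planar. So there is a $w$ such that each $G\in\mathcal G$ has a tree-decomposition with bags of size at most $w$.

**Lemma 3.1.** *Let $G\in\mathcal G$, and let $\mathcal F_1,\dots,\mathcal F_m$ be families of non-empty connected vertex sets of $G$. If none of the families can be hit by at most $(m-1)w$ vertices, then there are pairwise disjoint sets $W_i\in\mathcal F_i$, $i=1,\dots,m$.*

**Proof.** The case $m=1$ is clear. Root the tree-decomposition. The nodes whose bags meet a connected set form a subtree. Among all members of the families, choose one whose subtree has its top node as deep as possible, say $W_m\in\mathcal F_m$. Let $Z$ be the bag at that node. Every member that meets $W_m$ also meets $Z$. Discard from $\mathcal F_1,\dots,\mathcal F_{m-1}$ the members that meet $Z$. None of the remaining families can be hit by $(m-2)w$ vertices, so induction applies. ∎

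Given a set $S$ of vertices, call a set $P$ *free* if $|P|\le1$, or if $P$ is a pair disjoint from $S$. Subsets of free sets are free. A *$b$-frame* of $G$ is a pair $S\subseteq X\subseteq V(G)$ with $|S|\le b$ and $|X|\le q$ such that
$$G[C\cup P]\in\mathcal A\quad\text{for every component $C$ of $G-X$ and every free }P\subseteq X.$$
Here $q=q(k,\mathcal B)$ is a constant supplied by the next proof. Let $\mathcal T_b$ be the class of graphs with a $b$-frame.

**Lemma 3.2.** *Each $G\in\mathcal G$ has a set $L$ of $a\le k$ vertices with $G-L\in\mathcal T_{2(k-a)}$. If $G\in\mathrm{apex}^{2k-1}\mathcal A$, then either $a\ge1$ or $G\in\mathcal T_{2k-1}$.*

**Proof.** For $|P|\le2$, let $\mathcal F_P$ be the family of non-empty connected sets $W\subseteq V(G)\setminus P$ with $G[W\cup P]\notin\mathcal A$. Call $P$ *light* if $\mathcal F_P$ can be hit by at most $c=kw+2k+2$ vertices, and *heavy* otherwise.

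There are no pairwise disjoint heavy sets $P_0,\dots,P_k$. Otherwise, discard from each $\mathcal F_{P_i}$ the members that meet $P_0\cup\dots\cup P_k$. Lemma 3.1 then gives $k+1$ disjoint obstructions $G[W_i\cup P_i]$. In particular, taking all $P_i$ empty shows that $\emptyset$ is light.

Let $L$ be the set of vertices $v$ with $\{v\}$ heavy, and put $a=|L|\le k$. Let $S$ be the union of a maximal family of disjoint heavy pairs in $V(G)\setminus L$. Then $|S|\le2(k-a)$, and *all free subsets of $V(G)\setminus L$ are light*. If $a=0$ and $G$ has a blocker $Q$ with $|Q|\le2k-1$, take $S=Q$ instead. The italicised property still holds, because $Q$ hits $\mathcal F_P$ whenever $P\cap Q=\emptyset$.

Now work in $G-L$. For each free $P$, choose a set $T(P)\subseteq V(G)\setminus L$ of at most $c$ vertices that hits all members of $\mathcal F_P$ avoiding $L$. Put
$$X_0=S,\qquad X_{i+1}=X_i\cup\bigcup\{T(P):P\subseteq X_i\text{ free}\},\qquad X=X_3.$$
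The size of $X$ is bounded in terms of $k$ and $c$. This defines $q$.

Suppose that $G[C\cup P]\notin\mathcal A$ for some component $C$ of $G-L-X$ and some free $P\subseteq X$. Take $P$ minimal. Every vertex of $P$ has a neighbour in $C$, since otherwise it has degree at most one in $G[C\cup P]$ and could be deleted.

Put $P_i=P\cap X_i$. For $i=0,1,2$, the connected set $C\cup(P\setminus P_i)$ belongs to $\mathcal F_{P_i}$, so it meets $T(P_i)\subseteq X_{i+1}$. Since $C$ misses $X$, this gives $P_i\subsetneq P_{i+1}$. Hence $|P|\ge3$, a contradiction. So $(S,X)$ is the required frame. ∎

### 3.2 Counting graphs with a frame

**Lemma 3.3.** *For each $b\ge0$ we have $\bar\gamma(\mathcal T_b)\le r_{b+1}$.*

**Proof.** Let $(S,X)$ be a $b$-frame of $G$. Write $S=\{s_1,\dots,s_b\}$ and $X\setminus S=\{x_1,\dots,x_q\}$, padding the lists with isolated dummy vertices if necessary. Colour each component $C$ of $G-X$ by the neighbourhoods of these $b+q$ vertices. By (R1) and (R2), it is enough to bound the upper growth of the coloured components.

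For $i\ne j$, there are no $t^2$ disjoint paths in $C$ from neighbours of $x_i$ to neighbours of $x_j$. Otherwise, extend the paths to a partition of $C$ into $t^2$ connected sets, and contract each set. We get a connected graph on $t^2$ vertices, all adjacent to $x_i$ and $x_j$. A spanning tree of it has a path on $t$ vertices or at least $t$ leaves, since it cannot be covered by fewer than $t$ paths with fewer than $t$ vertices each. In the first case we have the excluded 2-fan. In the second, contracting the non-leaves gives $K_{3,t}$. Both contradict $G[C\cup\{x_i,x_j\}]\in\mathcal A$.

Apply Menger's theorem to every pair $i,j$. We obtain $Z\subseteq C$ with $|Z|\le q^2t^2$ such that no component of $C-Z$ contains neighbours of two of the $x_i$. Group these components into sets $V_1,\dots,V_q$ so that $V_i$ contains no neighbour of $x_j$ for $j\ne i$.

The $i$-th *piece* of $C$ is $G[Z\cup V_i]$, coloured by the neighbourhoods of $s_1,\dots,s_b,x_i$. It belongs to $\mathcal R_{b+1}$, because singletons are free. The $q$ pieces determine all edges and colours of $C$, so (R3) completes the proof. ∎

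### 3.3 Spikes

The next lemma is needed only for Theorem 1.1(c).

**Lemma 3.4.** *The graphs $G\in\mathcal G$ that have a $k$-set $L$ with $G-L\in\mathcal T_0\setminus\mathcal A$ form a class of upper growth less than $2^k\gamma$.*

**Proof.** Let $\mathcal E$ be the class of these graphs $G-L$, coloured by the neighbourhoods of the vertices of $L$. Let $\mathcal E^*\supseteq\mathcal E$ be the class of all $k$-coloured graphs whose underlying graph is in $\mathcal T_0$. By Lemma 3.3, $\rho(\mathcal E^*)\ge\sigma:=(2^k\gamma)^{-1}$. We must show that $\rho(\mathcal E)>\sigma$.

Let $H$ be the fan on $h=t+1$ vertices. It is 2-connected and belongs to $\mathcal A$, but joining a new vertex to all of $H$ creates an obstruction. A *spike* is an induced copy of $H$ whose vertices have all $k$ colours and which is joined to the rest of the graph by at most one edge. Spikes are components of the graph with its bridges deleted, so they are disjoint.

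A member of $\mathcal E$ has a block not in $\mathcal A$, and this block avoids all spikes. So it has fewer than $k$ spikes: otherwise this block and $k$ spikes, each with its own vertex of $L$, give $k+1$ disjoint obstructions in $G$.

Take a member of $\mathcal E$ and any subset of its vertices. Attach a new spike by a bridge to each chosen vertex, arranging the $h$ labels of each spike in one fixed way. If $E$ is the egf of $\mathcal E$, these constructions have egf $E(x(1+x^h/h!))$.

The result lies in $\mathcal E^*$, with the same frame, as the new blocks are in $\mathcal A$. Fewer than $k$ of its spikes are not new, and once these are specified the construction can be reversed. So a result on $n$ vertices arises at most $(n+1)^k$ times. Hence $E(x(1+x^h/h!))$ is finite for $0<x<\sigma$, and $\rho(\mathcal E)\ge\sigma(1+\sigma^h/h!)>\sigma$. ∎

### 3.4 Proof of Theorem 1.1

Let $k_0$ be the least $j$ with $\varphi(j)>0$. For $0\le a\le k$, let $\mathcal G^a$ consist of the $G\in\mathcal G$ such that $G-L\in\mathcal T_{2(k-a)}$ for some $a$-set $L$. These classes cover $\mathcal G$ by Lemma 3.2. There are at most $n^a2^{an}$ choices for $L$ and its incident edges, so Lemma 3.3 gives
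$$\bar\gamma(\mathcal G^a)\le2^a\,r_{2(k-a)+1}=2^k\gamma\,e^{\varphi(k-a)}.\tag{3}$$

(a) Let $k\ge k_0$. By (2), $\varphi(k)>0$ and $\varphi(j)<\varphi(k)$ for $j<k$. So the bound (3) equals $r_{2k+1}$ for $a=0$ and is smaller for $a\ge1$. As $\mathrm{rd}_{2k+1}\mathcal B\subseteq\mathcal G$, we get $\bar\gamma(\mathcal G)=r_{2k+1}$.

Comparing $a=1$ with $a=0$ gives $2r_{2k-1}<r_{2k+1}$. Hence, by Lemma 2.1,
$$r_{2k}<r_{2k+1}.\tag{4}$$
By Lemma 3.2, $\mathcal G\cap\mathrm{apex}^{2k-1}\mathcal A$ is covered by $\mathcal T_{2k-1},\mathcal G^1,\dots,\mathcal G^k$. Each of these classes has upper growth less than $r_{2k+1}$, by Lemma 3.3, (3) and (4).

(b) If $k<k_0$, then (3) gives $\bar\gamma(\mathcal G)\le2^k\gamma$. The matching lower limit follows from
$$|\mathcal G_n|\ge|(\mathrm{apex}^k\mathcal A)_n|\ge2^{k(n-k)}|\mathcal A_{n-k}|.\tag{5}$$

(c) The hypothesis says that $\varphi(k)<0$. By (2) and (3), $\bar\gamma(\mathcal G^a)<2^k\gamma$ for $a<k$. Lemma 3.4 gives the same bound for $\mathcal G^k\setminus\mathrm{apex}^k\mathcal A$. With (5), this proves (1) with $e^{-\Omega(n)}$ in place of $e^{-\Theta(n)}$.

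Finally, a $(2k+1)$-fan on $n$ vertices is in $\mathrm{rd}_{2k+1}\mathcal B\subseteq\mathcal G$. For large $n$, it still contains the excluded 2-fan after any $k$ vertices are deleted. This gives at least $(n-2k-1)!/2$ graphs in $\mathcal G_n\setminus\mathrm{apex}^k\mathcal A$, which is at least an $e^{-O(n)}$ fraction of $\mathcal G_n$. ∎

## 4 Analytic combinatorics for $\mathrm{Ex}\,(k+1)K_4$

Now let $\mathcal A=\mathrm{Ex}\,K_4$ be the class of series-parallel (SP) graphs. We may take $t=3$, and $\gamma=9.07..$ by [1]. Every coloured tree is in $\mathcal R_3$, so $r_3\ge8e>2\gamma$ and $k_0=1$. Put $l=2k+1$ and $\rho=1/r_l$. Call a class, or its egf, *negligible* if its radius of convergence exceeds $\rho$. By (4), $\mathcal R_{l-1}$ is negligible.

### 4.1 Links

Let $F$ be a connected coloured graph. Its blocks are its bridges and its maximal 2-connected subgraphs. For a vertex $v$ of a block $B$, let $F_{B,v}$ be the component of $F-E(B)$ containing $v$. We say that $v$ *carries* a colour in $B$ if that colour occurs in $F_{B,v}$.

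**Lemma 4.1.** *The graph $F+N_i$ is SP if and only if each block $B$ of $F$ has at most two carriers of colour $i$ and is SP after they are joined by an edge (if there are two).*

**Proof.** Let $N_B$ be the set of carriers in $B$. Any three vertices of a 2-connected graph lie in distinct branch sets of a $K_3$ minor. So the condition on $B$ says exactly that $B+N_B$ is SP. It is necessary, as $B+N_B$ is a minor of $F+N_i$.

Conversely, let $J$ be a subdivision of $K_4$ in $F+N_i$. With the new vertex removed, $J$ consists of a 2-connected graph and at most three disjoint paths leading from it to $N_i$. The 2-connected graph lies in some block $B$. Cutting each path at its last vertex in $B$ gives a subdivision of $K_4$ in $B+N_B$. ∎

A coloured graph is *full* if every colour occurs in it. A connected $F\in\mathcal R_l$ is *rootable at $v$* if it stays in $\mathcal R_l$ when $v$ is given all colours. By Lemma 4.1, this holds if $v$ already carries all colours in every block containing it.

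A *branch* at $v$ is the subgraph induced by $v$ and one component of $F-v$, with $v$ uncoloured. It has one block containing $v$. Lemma 4.1 shows that $F$ is rootable at $v$ exactly when, for every block $B\ni v$:

- $B$ is SP;
- each colour is carried by at most one vertex $w\ne v$ of $B$, and then $B+vw$ is SP;
- $F_{B,w}$ is rootable at $w$ for every vertex $w\ne v$ of $B$.

Call a branch a *stem* if a single $w\ne v$ in $B$ carries all colours. Let $Y,\delta,\alpha$ be the egfs of connected graphs rooted at a rootable vertex that are, respectively, full, not full, and without stems. A stem consists of three parts: a block $B$ with unlabelled poles $v,w$ such that $B+vw$ is SP; uncoloured rooted connected SP graphs at the other vertices of $B$; and a full rootable graph at $w$. If $\beta$ counts the first two parts together, then stems have egf $\beta Y$. Therefore
$$Y=\Psi(x,Y),\qquad\Psi(x,y)=\alpha(x)e^{\beta(x)y}-\delta(x).\tag{6}$$
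Graphs that are not full have no stems, so $\Psi$ has non-negative coefficients.

A *link* is a block in which two vertices, its *ends*, carry all colours. By Lemma 4.1, its other vertices carry none.

**Lemma 4.2.** *The series $\alpha,\beta,\delta$ and the class of connected members of $\mathcal R_l$ without links are negligible. The connected members with a link have egf*
$$U=Y+\delta-\alpha-\delta\beta Y-\tfrac12\beta Y^2.\tag{7}$$

**Proof.** Call $F\in\mathcal R_l$ *thin* if there is a set $Z$ of at most $2l$ vertices such that no component of $F-Z$ is full. Group these components into $V_1,\dots,V_l$ so that $V_i$ misses colour $i$. After colour $i$ is erased, $F[Z\cup V_i]$ is in $\mathcal R_{l-1}$. So thin graphs are negligible by (R3).

A branch that is not a stem is thin: let $Z$ be the set of carriers in its block at the root. By the exponential formula $\alpha$ is negligible, and hence so is $\delta$. The series $\beta$ counts SP graphs with two poles, and $\gamma\le r_{l-1}$, so it is negligible too.

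Let $F$ have no link. In the incidence tree of its blocks and vertices, direct the edge $Bv$ towards $v$ if $v$ carries all colours in $B$, and towards $B$ otherwise. This tree has a sink. If the sink is a block, deleting its carriers shows that $F$ is thin. If it is a vertex, then $F$ is rootable there and has no stem, so it is counted by $\alpha$.

Next consider the path in the block tree between two links. Each of the two links has an end off this path. So each cut vertex on the path carries all colours in both neighbouring blocks of the path. Thus all blocks on the path are links, and these cut vertices are their ends. Consequently the links, viewed as edges between their ends, form a tree.

As in Otter's method [8], $U$ is therefore the egf of graphs with a marked end minus the egf of graphs with a marked link. The latter is $\frac12\beta Y^2$. A marked end is a rootable vertex with either at least two stems, or one stem and a full remainder. This gives the egf $\alpha(e^{\beta Y}-1)-\delta\beta Y$, and (7) follows from (6). ∎

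### 4.2 Growth of the class $\mathcal R_l$

We use the smooth implicit function theorem ([3, Theorem VII.3], [2, Theorem 2.19]) in the following form. Let $\Psi$ have non-negative coefficients and be non-linear in $y$, with $\Psi(0,y)=0$. Let $Y=\Psi(x,Y)$ have $[x^n]Y>0$ for all $n\ge1$. Suppose that $\Psi(\rho,\tau)=\tau$ and $\Psi_y(\rho,\tau)=1$ at a positive point inside the domain of convergence of $\Psi$. Then $Y$ is analytic in a $\Delta$-domain at $\rho$. Near $\rho$ it is a convergent power series in $\xi=\sqrt{1-x/\rho}$, with constant term $\tau$ and non-zero linear term.

By the transfer theorems [3, Theorems VI.1 and VI.3], terms $\xi$, $\xi^3$ and $O(\xi^4)$ contribute to $\rho^n[x^n]$ a non-zero constant times $n^{-3/2}(1+o(1))$, a non-zero constant times $n^{-5/2}(1+o(1))$, and $O(n^{-3})$, respectively.

**Lemma 4.3.** *There is $c>0$ such that $|(\mathcal R_l)_n|\sim c\,n^{-5/2}\rho^{-n}n!$.*

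**Proof.** The egf of $\mathcal R_l$ is $\exp(U+U_0)$, where $U_0$ counts the connected members without links and is negligible. By (7), $Y$ is not negligible. As $Y$ counts rooted members of $\mathcal R_l$, its radius is exactly $\rho$. Coloured paths show that $[x^n]Y>0$ for $n\ge1$.

The value $\tau=Y(\rho)$ is finite, because $Y\ge\frac12\alpha\beta^2Y^2$ on $(0,\rho)$. Differentiating (6) gives $\Psi_y(x,Y(x))<1$ on this interval. If $\Psi_y(\rho,\tau)<1$, the implicit function theorem would continue $Y$ through $\rho$, contrary to Pringsheim's theorem. So
$$\Psi_y(\rho,\tau)=\beta(\rho)(\tau+\delta(\rho))=1,\tag{8}$$
and the theorem quoted above applies.

By (7), $U$ is also a power series in $\xi$. The derivative of (7) with respect to $Y$ is $1-\beta(Y+\delta)$, so by (8) $U$ has no linear term. The series $\frac12\beta Y^2$ does have a linear term, and a graph on $n$ vertices has at most $n$ links. Hence $[x^n]U=\Omega(n^{-5/2}\rho^{-n})$, and the coefficient of $\xi^3$ in $U$ is non-zero. Thus $\exp(U+U_0)$ has no linear term and a non-zero cubic term, and the lemma follows by transfer. ∎

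A *tail* is an induced path on three vertices, each having all $l$ colours, that is joined to the rest of the graph by at most one edge. Two vertices joined to all of a tail create a $K_4$ minor.

**Lemma 4.4.** *For each $K$, the members of $\mathcal R_l$ without $K$ disjoint tails form a negligible class.*

**Proof.** Erasing the colours from a maximal family of disjoint tails leaves no tail, and loses only a polynomial factor. So by (R2) we may consider connected graphs without tails.

Let $\tilde Y$ count the graphs counted by $Y$ in which no tail avoids the root. Let $\tilde Y_m$ be its truncation to degree at most $m$. For $m\ge3$ we have, coefficientwise,
$$\tilde Y_{m+1}+x^4\le\Psi(x,\tilde Y_m).$$
Indeed, the stem decomposition on the right produces every graph counted by $\tilde Y_{m+1}$. It also produces the four-vertex path rooted at an end, with all colours on all vertices.

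Since $\Psi(\rho,\tau)=\tau$ and $\tilde Y_3(\rho)<\tau$, there is $x>\rho$ with $\Psi(x,\tau)\le\tau+x^4$ and $\tilde Y_3(x)\le\tau$. By induction, $\tilde Y_m(x)\le\tau$ for all $m\ge3$, so $\tilde Y$ is negligible. The graphs with a link and no tail have egf dominated by $\beta\tilde Y^2$. Those without links are negligible by Lemma 4.2. ∎

### 4.3 Proof of Theorem 1.2

We first count $\mathrm{rd}_l\,K_4$. The number of pairs $(G,Q)$, where $Q$ is a redundant blocker of size $l$ in a graph $G$ on $[n]$, is
$$\tbinom nl\,2^{\binom l2}\,|(\mathcal R_l)_{n-l}|.$$
Suppose the coloured graph $G-Q$ has $l+1$ disjoint tails. Any other $l$-set $Q'$ misses a tail and a vertex of $Q$. These, with one more vertex of $Q$, give an obstruction that meets $Q'$ at most once. So $Q$ is the only redundant blocker of size $l$. Lemmas 4.3 and 4.4 now give the asymptotic formula, with $\gamma_k=r_l$.

Next we show that $\mathcal G\setminus\mathrm{rd}_l\,K_4$ is negligible. By the proof of Theorem 1.1(a), it is enough to consider $G\in\mathcal G\cap\mathcal T_{2k}$. Split $G$ into pieces as in Lemma 3.3, and put $K=q^2t^2+k+3$. The graphs in which no piece has $K$ disjoint tails are negligible, by Lemma 4.4 and the counting in the proof of Lemma 3.3.

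Otherwise some piece $G[Z\cup V_i]$ has $k+3$ disjoint tails avoiding $Z$. Each is completely joined to $Q=\{s_1,\dots,s_{2k},x_i\}$ and has at most one edge to the rest of $G$. We claim that $Q$ is a redundant blocker.

Suppose a subdivision $J$ of $K_4$ has at most one vertex in $Q$. As $J$ is 2-connected, it can meet one of these tails only if it uses an edge from $Q$ to that tail. As $J$ has maximum degree three, it meets at most three of them. Now $k$ other tails and $k$ disjoint pairs from $Q\setminus V(J)$ give $k$ further disjoint obstructions. This contradicts $G\in\mathcal G$ and proves the claim.

For the lower bound on the error term, join $k$ vertices to all vertices of a disjoint union of $l+1$ triangles and a path. The resulting graph is in $\mathrm{apex}^k\mathcal A\subseteq\mathcal G$. Any $l$-set misses a triangle, and so meets some $K_4$ at most once. This gives at least $e^{-O(n)}n!$ graphs in $\mathcal G_n\setminus\mathrm{rd}_l\,K_4$. It remains to evaluate $\gamma_1$.

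### 4.4 The constant $\gamma_1$

Let $u=u(x)$ be the egf of rooted connected SP graphs. A *network* is a graph with two unlabelled poles that becomes a 2-connected SP multigraph when an edge is added between the poles. Let $D=D(u)$ be the egf of networks, evaluated at $u$, and put $p=uD/(1+uD)$. By [1, Sections 2 and 3],
$$1+D=2e^{pD},\qquad x=u\exp\big(-p(1-\tfrac12uD^2)\big).\tag{9}$$

Let $B_j(u)$ count blocks $B$ with an unlabelled root $v$ and distinct marked vertices $w_1,\dots,w_j\ne v$ such that every $B+vw_i$ is SP. A network is a chain of blocks, so blocks with two poles have egf $p/u$, and $B_1=p$.

For $j\ge2$, give the neighbours of $v$ in $B-v$ a single colour. Since $B$ is 2-connected, every block of $B-v$ has two carriers. So $B-v$ is a tree of links with coloured leaves, and every such tree can occur. By Lemma 4.1, the vertices that may be marked are exactly the nodes of this tree.

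Consider the subtree spanned by the marks. Each of its edges has weight $p/u$. Between each of its nodes and $v$ lies a network or, if the node is not a leaf, possibly nothing. So leaves have weight $uD$ and other nodes have weight $u(1+D)$. A path between consecutive marked or branching nodes then has weight
$$s=\frac{p/u}{1-p(1+D)}=\frac D{1-uD^2}.$$
Three marks span either a path or a subdivided star. Therefore
$$B_2=(uD)^2s,\qquad B_3=u(1+D)(uD)^2s^2\,(3+uDs).$$

Take $l=3$. Let $uy_j$ count the graphs rooted at a rootable vertex in which exactly $j$ prescribed colours occur, so $y_0=1$. Let $M_j$ count the corresponding branches. Partitioning the colours among their carriers gives
$$M_1=py_1,\qquad M_2=py_2+B_2y_1^2,\qquad M_3=py_3+3B_2y_1y_2+B_3y_1^3,$$
$$\sum_{i=0}^j\tbinom ji y_i=2^j\exp\Big(\sum_{i=1}^j\tbinom ji M_i\Big).$$
The case $j=1$ gives $y_1=D$, by (9). The case $j=2$ reads
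$$1+2D+y_2=(1+D)^2\exp(py_2+B_2D^2).\tag{10}$$
For $j=3$, put $T=p(1+3D+3y_2+y_3)=\beta(Y+\delta)$. The equation becomes
$$Te^{-T}=8p\,\exp\big(-p+3B_2D^2+3B_2Dy_2+B_3D^3\big).\tag{11}$$

By (8), $T=1$ at $x=\rho$. The right side of (11) increases with $u$, since $p<1$. So $u(\rho)$ is the unique point at which it equals $1/e$, where $D$ and $y_2$ are the least positive solutions of (9) and (10). Solving these three equations numerically gives
$$u=0.044495..,\qquad D=1.10660..,\qquad y_2=1.5835..$$
The second equation in (9) then yields $\gamma_1=1/\rho=23.5241..$ ∎

## 5 Concluding remarks

The proof identifies $k_0$ as the least $k$ with $r_{2k+1}>2^k\gamma$. Since $r_b\ge2^b$, this gives $k_0\le\log_2\gamma$.

The exclusion of $K_{3,t}$ is used only in Lemma 3.3. Lemma 3.2 holds for every addable class that excludes a planar graph. So removing this hypothesis, as proposed in [4], is a question about counting graphs with a frame. We have not considered the remaining results of [4], namely its Theorems 1.3, 1.5 and 1.6.
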